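\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\def\dsing#1{{\mathbf D}_{\mathrm{sg}}(#1)}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\fb{{\mathfrak b}}
\def\fv{{\mathfrak v}}
\def\cO{{\mathcal O}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\pa{\partial}
\def\End{\operatorname{End}}
\def\MF{\operatorname{MF}}
\def\Kos{\operatorname{Kos}}
\def\Sing{\operatorname{Sing}}
\def\Spec{\operatorname{Spec}}

\title[]{Categories of singularities of hypersurfaces in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

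This paper decides when two isolated hypersurface singularities have the same
differential graded category of singularities, in the case where the residue
field has positive characteristic and the rings need not contain a field.

The category of singularities $\dsing{R}$ of a noetherian ring $R$ is the
quotient of its bounded derived category by the perfect complexes
(\cite{Bu}, \cite{O1}). For a hypersurface $R=S/(f)$ it is the category of
matrix factorizations of $f$. By Kn\"orrer periodicity (\cite{Kn}) it does not
change when $f$ is replaced by $f+uv$, and one wants to know what else it
forgets.

Over the complex numbers it forgets nothing else. Dyckerhoff \cite{Dy} computed
the Hochschild cohomology of the 2-periodic category of matrix factorizations.
Hua and Keller \cite{HK} recovered the Tjurina algebra of $f$ from the dg
category $\dsing{R}$. They concluded from the theorem of Mather and Yau
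\cite{MY} that this category and the dimension determine $R$. Kalck \cite{Ka}
then compared different dimensions and showed that Kn\"orrer periodicity
accounts for all coincidences.

This argument cannot be used for singularities of arithmetic schemes. The
Mather--Yau theorem already fails over fields of characteristic $p$ (see
\cite{GP}), and one now has to compare rings of different characteristics. The
best known example is the pair $\ZZ/p^2$ and ${\mathbb F}_p[t]/(t^2)$. Their
categories of singularities are equivalent as triangulated categories, but not
together with their enhancements (\cite{Sc}, \cite{DS}). To our knowledge, no
classification has been available in this setting.

Let $k$ be an algebraically closed field of characteristic $p>0$, with $p=2$
allowed, and let $W$ be its ring of Witt vectors. A complete local ring with
residue field $k$ is canonically a $W$-algebra. Thus $W$ replaces the ground
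field, and \emph{all equivalences in this paper are $W$-linear
quasi-equivalences of dg categories}, unless they are called triangulated.
Every hypersurface singularity with residue field $k$ can be written as
$R=W[[x_1,\dots,x_n]]/(a,f)$, where $a$ is a regular parameter and $f$ has order
at least two. We attach to it the ring
$$
R^{\sharp}=W[[x_1,\dots,x_n,u]]/(f+ua).
$$
We prove that two isolated hypersurface singularities $R$ and $R'$ of the same
dimension have equivalent categories if and only if
$R^{\sharp}\cong R'^{\sharp}$. In general, the categories are equivalent if and
only if the dimensions have the same parity and one of these two rings arises
from the other by adding terms $uv$ to the equation (Theorem \ref{main}).

The answer differs from the complex one. The category and the dimension determine
$R$ among the singularities with $p\notin\m_R^2$ (Theorem \ref{unram}). In
general, however, they do not even determine the characteristic of $R$. We find
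exactly which singularities have the same category as a singularity of
characteristic $p$ and of the same dimension (Corollary \ref{criterion}). In
positive dimension, every isolated hypersurface singularity of characteristic
$p$ shares its category with infinitely many of mixed characteristic (Corollary
\ref{tilt}). This resembles Deligne's comparison of local fields of
characteristic $p$ with highly ramified $p$-adic fields (\cite{De}).

The proof produces a change of variables directly from an equivalence. We regard
the diagonal as a Maurer--Cartan element and carry it across the equivalence.
This gives a matrix factorization whose rank we can compute. An unfolding of it
turns out to have the least rank that a Clifford algebra permits. This forces a
critical value to vanish, and the vanishing is the required relation between the
two equations. The arithmetic input is that an isolated singularity
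$W[[z]]/(F)$ is smooth over $W$ outside a set of dimension at most one (Lemma
\ref{dimone}).

The last subsection works out the answer for nodes and for singularities of type
$A$.

\section{Hypersurface singularities and matrix factorizations}

\subsection{Categories of singularities}
By a {\sf local ring} we mean a complete noetherian local $W$-algebra with
residue field $k$. Homomorphisms are homomorphisms of $W$-algebras, and $\m$
denotes the maximal ideal of the ring in question. A {\sf hypersurface
singularity} is a local ring $R=S/(f)$ with $S$ regular and $0\ne f\in\m_S^2$.
It is {\sf isolated} if $R_{\p}$ is regular for all primes $\p\neq\m$. It is
{\sf unramified} if one can take $S=W[[z_1,\dots,z_n]]$; this means that
$p\notin\m_R^2$. A bar over a power series denotes its reduction modulo $p$.

As the dg model of $\dsing{R}$ we take the acyclic complexes of finitely
generated free $R$-modules (\cite{Bu}). We write $\simeq$ for dg categories that
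are connected by a chain of $W$-linear quasi-equivalences.

Let $T$ be a local ring and $h\in T$. A {\sf factorization} of $h$ over $T$ is a
finitely generated free $\ZZ/2$-graded module $E$ with an odd endomorphism
$\delta$ such that $\delta^2=h$. Its {\sf rank} is the total rank of $E$. It is
{\sf reduced} if the entries of $\delta$ lie in $\m$. Factorizations form a dg
category $\MF(T,h)$, which we regard as $\ZZ$-graded. The complex $\End(E)$ has
the even maps in each even degree and the odd maps in each odd degree, and its
differential is the graded commutator $[\delta,-]$. Equivalences are not
required to respect the periodicity.

For $a,b\in T$ let $\{a;b\}$ be the factorization of $ab$ on the exterior algebra
with one generator, with $\delta=a\iota+b\varepsilon$. Here $\iota$ is
contraction and $\varepsilon$ is multiplication. Then $[\delta,\varepsilon]=a$
and $[\delta,\iota]=b$. For sequences $\mathbf a,\mathbf b$ let
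$\{\mathbf a;\mathbf b\}$ be the tensor product of the $\{a_i;b_i\}$. The basis
$1,\varepsilon,\iota,\varepsilon\iota$ in each factor gives an isomorphism of
$\ZZ/2$-graded complexes
\begin{equation}\label{kos}
\End(\{\mathbf a;\mathbf b\})\cong\Kos(\mathbf a,\mathbf b;T).
\end{equation}
It takes the identity to the generator of the degree zero term of the Koszul
complex.

We use the following known facts. For a) see \cite{Ei}, \cite{Bu} and
\cite[Th.~3.9]{O1}. For b) see \cite[Appendix]{KMV} and \cite{Ke}.

\begin{proposition}\label{known}
Let $R=S/(f)$ be a hypersurface singularity.
\begin{itemize}
\item[a)] Reduction modulo $f$ is a quasi-equivalence $\MF(S,f)\to\dsing{R}$.
Every object is homotopy equivalent to a reduced one. If $\mathbf a$ is a regular
sequence and $f=\sum a_ib_i$, then $\{\mathbf a;\mathbf b\}$ corresponds, up to
shift, to the module $S/(\mathbf a)$.
\item[b)] If $R$ is isolated, then $\dsing{R}$ is idempotent complete and is
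generated by $k$ as a thick subcategory. Hence it is quasi-equivalent to the
category of perfect modules over the endomorphism dg algebra of any object that
generates it.
\end{itemize}
\end{proposition}

\subsection{Changes of variables}
Put $q_N=t_1t_2+\dots+t_{N-1}t_N$ for even $N$, and $q_N=q_{N-1}+t_N^2$ for odd
$N$. Odd $N$ will occur only when $p\ne2$. We need the Morse lemma with
parameters.

\begin{lemma}\label{morse}
Let $\Lambda$ be a local ring. Let $H\in\Lambda[[t_1,\dots,t_N]]$ have all
$\pa H/\pa t_i$ in $\m$ and an invertible Hessian matrix. Then the equations
$\pa H/\pa t_i=0$ have a unique solution $t^{\circ}$ with coordinates in
$\m_{\Lambda}$, and some $\Lambda$-automorphism takes $H$ to
$H(t^{\circ})+q_N$.
\end{lemma}
\begin{proof}
The solution exists and is unique by Hensel's lemma. Translate it to the origin.
The quadratic part of $H$ is then a nondegenerate form over $\Lambda$. It is
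isomorphic to $q_N$, because $\Lambda$ is complete and $k$ is algebraically
closed. The partial derivatives of $q_N$ generate the ideal $(t)$, so the terms
of higher order can be removed one degree at a time.
\end{proof}

In particular $eq_N\cong q_N$ for every unit $e\in\Lambda$. Now let
$F\in\m^2\subset W[[z]]$. Apply the lemma to a complement of the radical of the
Hessian of $F$ modulo $\m$. In suitable coordinates $z=(z',z'')$ we get
\begin{equation}\label{split}
F=F_0(z')+q(z''),\qquad\text{with the Hessian of $F_0$ zero modulo $\m$},
\end{equation}
where $q$ is one of the forms $q_N$.

The next lemma is a variant of Tougeron's implicit function theorem (\cite{To}).

\begin{lemma}\label{tougeron}
Let $\Lambda$ be a local ring and $G\in\Lambda[[y_1,\dots,y_m]]$. Suppose that
the ideal $J$ generated by the $\pa_iG=\pa G/\pa y_i$ lies in $\m$. Let
$g\in J^2$, and assume that either
\begin{itemize}
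\item[a)] $g\in\m J^2$, or
\item[b)] the Hessian of $G$ is zero modulo $\m$.
\end{itemize}
Then some $\Lambda$-automorphism takes $G$ to $G+g$.
\end{lemma}
\begin{proof}
Write $g=c(\pa G)$, where $c$ is a quadratic form over $\Lambda[[y]]$. In case
a) take its coefficients in $\m$. By Taylor's formula
$$
G(y+\eta)=G(y)+\pa G\cdot\eta+\Theta_{y,\eta}(\eta),
$$
where $\Theta_{y,\eta}$ is a quadratic form over $\Lambda[[y,\eta]]$. We look for
$\eta=M\pa G$ with $M$ a lower triangular matrix over $\Lambda[[y]]$. It suffices
to satisfy the following identity of quadratic forms in new variables $\xi$:
$$
\xi\cdot M\xi+\Theta_{y,M\pa G}(M\xi)=c(\xi).
$$
This system has as many equations as unknowns.

In case a), $M=0$ is a solution modulo $\m$. In case b) we may assume, after a
linear change of $y$, that $\Theta$ reduces to $\theta\eta_1^2$ with
$\theta\in k$ and $2\theta=0$. The system modulo $\m$ is then
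$\xi\cdot M\xi+\theta M_{11}^2\xi_1^2=c(\xi)$, and it has a solution because $k$
is algebraically closed. In both cases the linearization at this solution is the
bijection $M\mapsto\xi\cdot M\xi$. So the solution lifts by Hensel's lemma. The
Jacobian matrix of $y\mapsto y+M\pa G$ is the identity modulo $\m$, so this
substitution is an automorphism.
\end{proof}

\subsection{The non-smooth locus over the Witt vectors}
A regular scheme over $W$ may have a very singular closed fibre. Near an isolated
singular point of a hypersurface this cannot happen. The proof uses a
$p$-derivation as one more partial derivative, as in \cite{DGJ}.

\begin{lemma}\label{dimone}
Let $A=W[[z_1,\dots,z_n]]$, and let $T=A/(F)$ be an isolated hypersurface
singularity. Then $T/(\pa_1F,\dots,\pa_nF)$ has dimension at most one.
Consequently $\Kos(\pa_1F,\dots,\pa_nF;T)$ has no homology in degrees $\ge2$.
\end{lemma}
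\begin{proof}
Let $Z\subset\Spec A$ be the zero set of $F,\pa_1F,\dots,\pa_nF$. First we show
that $p$ vanishes on $Z$. If it does not, choose $\p\in Z$ maximal among the
primes not containing $p$. Then $(A/\p)[1/p]$ is a field. So $A/\p$ has dimension
one and is finite over $W$. The minimal polynomial $\mu_i$ of $z_i\bmod\p$ over
$W$ is separable, and $\mu_i(z_i)\in\p$. Hence the map
$$
\p A_{\p}/\p^2A_{\p}\longrightarrow k(\p)^n,\qquad
g\mapsto(\pa_1g,\dots,\pa_ng)
$$
is onto. Both sides have dimension $n$, so the map is bijective and
$F\in\p^2A_{\p}$. This is impossible, because the singularity is isolated.

Let $\sigma$ be the endomorphism of $A$ that is the Frobenius on $W$ and takes
$z_i$ to $z_i^p$. Put $D(g)=(\sigma(g)-g^p)/p$. Then $D(p)=1-p^{p-1}$, and
$$
D(g+h)\equiv D(g)+D(h)\bmod (gh),\qquad
D(gh)=g^pD(h)+h^pD(g)+pD(g)D(h).
$$
Let $\p$ be a prime containing $p$. The induced map $D:\p\to A/\p$ is additive,
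satisfies $D(sg)=s^pD(g)$ for $s\in A$, and vanishes on $\p^2$. In particular
$D(F)\in\m$.

Suppose that $\dim Z\ge2$. Then some prime $\p\ne\m$ in $Z$ contains $D(F)$. The
module of absolute differentials of $k[[z]]$ is free on the $dz_i$, and $k(\p)$
is separable over ${\mathbb F}_p$. So the vanishing of $\bar F$ and of its
partial derivatives at $\p$ implies that $\bar F$ has order at least two there.
That is, $sF=g+cp$ with $s\notin\p$ and $g\in\p^2$. Applying $D$ gives
$c^p\equiv s^pD(F)\equiv0\bmod\p$. Hence $c\in\p$ and $F\in\p^2A_{\p}$, which is
again impossible.

The last assertion follows from the depth sensitivity of the Koszul complex,
since $T$ is Cohen--Macaulay of dimension $n$.
\end{proof}

\section{Unramified models}

Let $Q$ be a regular local ring of dimension at least two. Let
$a\in\m\setminus\m^2$ and $f\in\m^2$. In this section we compare the rings
$$
R=Q/(a,f)\qquad\text{and}\qquad R^{+}=Q[[u]]/(f+ua).
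$$

\begin{theorem}\label{knorrer}
The ring $R^+$ is an isolated singularity if and only if $f\notin(a)$ and $R$ is
an isolated singularity. In this case $\dsing{R}\simeq\dsing{R^+}$.
\end{theorem}

\begin{remark}
For $Q=S[[v]]$, $a=v$ and $f\in S$ this is Kn\"orrer periodicity (\cite{Kn},
\cite[Th.~2.1]{O1}). The passage from a complete intersection to the hypersurface
$f+ua$ is due to Orlov \cite{O2}; see \cite{BW} for rings without a ground field.
We include a proof in order to have the statement for dg categories over $W$.
What matters for us is that $Q\to Q/(a)$ need not have a section.
\end{remark}

\begin{lemma}\label{isolated}
The ring $R^+$ is an isolated singularity if and only if $a$ and $f$ are linearly
independent in $\p Q_{\p}/\p^2Q_{\p}$ for every prime $\p\ne\m$ that contains
them.
\end{lemma}
\begin{proof}
Let $Y\subset\PP^1_Q$ be given by $u_0f+u_1a=0$. Differentiating along $\PP^1$
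shows that $a$ and $f$ vanish on $\Sing Y$. Since $\PP^1_Q$ is smooth over $Q$,
a point over a prime $\p\supset(a,f)$ is singular exactly when $(u_0:u_1)$ is a
linear relation between the classes of $f$ and $a$ in $\p Q_\p/\p^2Q_\p$. Over
$\m$ the only such point is $o=(1:0)$.

The set $\Sing Y$ is closed, because $Q$ is excellent. Each of its components
meets the closed fibre, and therefore contains $o$. So the condition of the lemma
says that $\cO_{Y,o}$ is an isolated singularity. By excellence, this is
equivalent to the same property of the completion, which is $R^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knorrer}]
The first assertion is a restatement of Lemma \ref{isolated}.

Complete $a$ to a regular system of parameters $a,t_1,\dots,t_n$. Adding $ha$ to
$f$, with $h\in\m$, only translates $u$. So we may assume that $f=\sum t_if_i$.
Let $P=\{\mathbf t;\mathbf f\}$, a factorization of $f$ over $Q$. By Proposition
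\ref{known}, the factorization $P/aP$ corresponds to $k$ and generates
$\dsing{R}$. The factorization $P^+=P\otimes_Q\{a;u\}$ of $f+ua$ corresponds to
$k[[u]]$. It generates $\dsing{R^+}$, since $k$ is the cone of $u$ on $k[[u]]$.

Consider the dg algebra $C=\End(P)\otimes_Q\Kos(a;Q)$. Here $\Kos(a;Q)$ is the
exterior algebra on an element $\varepsilon$ of degree $-1$ with
$d\varepsilon=a$. There are $Q$-linear homomorphisms of dg algebras
$$
\End(P/aP)\longleftarrow C\longrightarrow\End(P^+).
$$
The first takes $\varepsilon$ to zero, and the second takes it to the operator
$\varepsilon$ on $\{a;u\}$. The first is a quasi-isomorphism because $a$ is not a
zero divisor. By (\ref{kos}), the complex $\End(P^+)$ is the cone of
multiplication by $u$ on $C\otimes_QQ[[u]]$. So the second is a quasi-isomorphism
too. Now apply Proposition \ref{known} b).
\end{proof}

Let $R=S/(f)$ be any isolated hypersurface singularity, and put $n=\dim S$.
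Choose a surjection $Q=W[[x_1,\dots,x_n]]\to S$. Its kernel is generated by an
element $a\notin\m^2$. Lift $f$ to an element of $\m_Q^2$.

\begin{definition}
The ring $R^{\sharp}=W[[x_1,\dots,x_n,u]]/(f+ua)$ is called the {\sf unramified
model} of $R$.
\end{definition}

It is an unramified isolated hypersurface singularity of dimension $\dim R+2$,
and $\dsing{R}\simeq\dsing{R^{\sharp}}$. Theorem \ref{unram} will show that its
isomorphism class does not depend on the choices made.

\section{Classification of the categories of singularities}

For an unramified singularity $T=W[[y]]/(G)$ put
$T^{[s]}=W[[y,t_1,\dots,t_{2s}]]/(G+q_{2s})$. We are going to prove two theorems.

\begin{theorem}\label{unram}
Let $T=W[[z_1,\dots,z_n]]/(F)$ and $T'=W[[y_1,\dots,y_m]]/(G)$ be isolated
hypersurface singularities with $n\ge m$. Then $\dsing{T}\simeq\dsing{T'}$ if and
only if $n-m=2s$ is even and $T\cong T'^{[s]}$.
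\end{theorem}

\begin{theorem}\label{main}
Let $R$ and $R'$ be isolated hypersurface singularities with residue field $k$,
of any characteristics, with $\dim R\ge\dim R'$. Then
$\dsing{R}\simeq\dsing{R'}$ if and only if $\dim R-\dim R'=2s$ is even and
$R^{\sharp}\cong(R'^{\sharp})^{[s]}$.
\end{theorem}

In the next two subsections $T$ and $T'$ are as in Theorem \ref{unram}, and we
assume that $\dsing{T}\simeq\dsing{T'}$. We do not use the inequality $n\geq m$
until the very end, so the roles of $T$ and $T'$ can be exchanged.

\subsection{The factorization attached to an equivalence}
We first replace the equivalence by a factorization of finite rank. The method is
the invariance of Maurer--Cartan elements under quasi-isomorphisms, which is
familiar from deformation theory (\cite{GM}).

\begin{proposition}\label{kernel}
There is a reduced factorization $(E,\delta_E)$ of $G$ over $T[[y]]$ with the
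following properties.
\begin{itemize}
\item[1)] Every closed even endomorphism of $E$ is homotopic to multiplication by
an element of $T$.
\item[2)] The $\ZZ/2$-graded cohomology of $\End(E\otimes_Tk)$ has total
dimension $2^n$.
\item[3)] Let $\delta$ be an odd lift of $\delta_E$ to $W[[z,y]]$, and write
$\delta^2=G+F\tau$. Then $\tau$ induces a homotopy equivalence of
$E\otimes_Tk$.
\end{itemize}
\end{proposition}
\begin{proof}
For a dg algebra $C$ with $W$-flat terms and a local ring $\Lambda$, put
$$
C_\Lambda=\varprojlim\, C\otimes_W\Lambda/\m^j,
$$
with the limit taken in each degree. A Maurer--Cartan element is an element
$b\in C_\Lambda$ of degree one that maps to zero in $C_k=C/pC$ and satisfies
$db+b^2=0$. Let $C_\Lambda^b$ be the algebra $C_\Lambda$ with the differential
$d+[b,-]$.

A quasi-isomorphism $C\to C'$ of such algebras remains one modulo $p$. If it
takes $b$ to $b'$, then $C^b_\Lambda\to C'^{\,b'}_\Lambda$ is a quasi-isomorphism
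as well. Indeed, both sides have complete filtrations, with quotients
$C_k\otimes_k\m^j/\m^{j+1}$ and $C'_k\otimes_k\m^j/\m^{j+1}$.

Suppose that $C=\End(X)$ for a factorization $X$ of $h$ over $W[[x]]$. Then the
Maurer--Cartan elements $b$ correspond to the factorizations $\delta_X+b$ of $h$
over $\Lambda[[x]]$ that agree with $\delta_X$ modulo $\m_\Lambda$. The
endomorphism algebra of such a factorization is $C^b_\Lambda$.

{\sc The diagonal.} Take a second set of variables $x_1,\dots,x_n$, and write
$$
F(x)-F(z)=\sum_i(x_i-z_i)F_i(x,z),\qquad F(0)=pc.
$$
Since $F\in\m^2$, we have $F_i\in\m$ and $c\in pW$. Consider the following two
factorizations of $F(x)$:
$$
P=\{x_i;F_i(x,0)\}\otimes\{p;c\}\ \text{ over }W[[x]],\qquad
\Delta=\{x_i-z_i;F_i(x,z)\}\ \text{ over }T[[x]].
$$
The factorization $\Delta\oplus\Delta[1]=\Delta\otimes\{0;0\}$ agrees with $P$
modulo $\m_T=(p,z)$. So it is given by a Maurer--Cartan element $b\in B_T$, where
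$B=\End(P)$.

By (\ref{kos}), the complex $\End(\Delta)$ is quasi-isomorphic to
$\Kos(\pa_1F,\dots,\pa_nF;T)$. By Lemma \ref{dimone}, its even cohomology is
generated over $T$ by the identity. In the same way $\End(\Delta\otimes_Tk)$ is
quasi-isomorphic to $\Kos(0,\dots,0;k)$, which has dimension $2^n$.

{\sc Transport.} Let $X\in\MF(W[[y]],G)$ be a reduced object corresponding to $P$
under the equivalence, and put $B'=\End(X)$. The dg $W$-algebras $B$ and $B'$ are
connected by quasi-isomorphisms. Taking a cofibrant replacement of $B$
(\cite{Hi}), we obtain quasi-isomorphisms
$$
B\longleftarrow C\longrightarrow B',
$$
where $C$ has $W$-flat terms and the left arrow is surjective. Its kernel $I$ is
acyclic and $W$-flat, so $I/pI$ is acyclic.

We lift $b$ to a Maurer--Cartan element of $C_T$. Suppose that it has been lifted
modulo $\m_T^j$; for $j=1$ the lift is zero. Extend the lift to an element
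$\tilde b$ modulo $\m_T^{j+1}$ that still maps to $b$. Then
$d\tilde b+\tilde b^2$ lies in $I\otimes_W\m_T^j/\m_T^{j+1}$. Its differential is
its commutator with $\tilde b$, which is zero. So it is a boundary in this
complex, and we can correct $\tilde b$.

Let $b'\in B'_T$ be the image of the resulting lift. It defines a reduced
factorization $K$ of $G$ over $T[[y]]$. We get compatible isomorphisms of graded
$T$-algebras
\begin{equation}\label{iso}
\begin{split}
H^*\End(K)&\cong H^*\End(\Delta\oplus\Delta[1]),\\
H^*\End(K\otimes_Tk)&\cong H^*\End((\Delta\oplus\Delta[1])\otimes_Tk).
\end{split}
\end{equation}

The closed even endomorphisms of $K$ form a finite algebra over the complete ring
$T[[y]]$. Hence the idempotent of $H^0\End(K)$ that corresponds to $\Delta$ lifts
to this algebra. It gives a decomposition $K=E\oplus E'$. Properties 1) and 2)
follow from (\ref{iso}) and the corresponding properties of $\Delta$.

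{\sc The obstruction class.} Put $\widetilde T=W[[z]]/\m F$. This is an extension
of $T$ by the ideal $kF$. If $\tilde b\in C_{\widetilde T}$ lifts a
Maurer--Cartan element of $C_T$, then $d\tilde b+\tilde b^2=F\cdot o$ for a
cocycle $o\in C_k$ of degree two. Changing the lift changes $o$ by a boundary.
The same construction applies to $B$ and $B'$, and the three classes correspond
to each other.

For $\Delta\oplus\Delta[1]$, lift the differential by its defining formula. The
square of this lift is $F(x)-F(z)$. So the class is minus the identity, placed in
degree two, and it is invertible in $H^*(B_k)$. Therefore the class of $K$ is
invertible in $H^*(B'_k)$. Computing it with a direct sum of lifts for $E$ and
$E'$, we obtain 3).
\end{proof}

\begin{lemma}\label{rank}
The rank $r$ of $E$ satisfies $r^2=2^{m+n}$. In particular $n-m$ is even.
\end{lemma}
\begin{proof}
By 1), multiplication by $y_j$ is homotopic to an element of $T$. This element
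lies in $\m_T$, because $E$ is reduced and nonzero. So every $y_j$ acts
null-homotopically on the complex of $k[[y]]$-modules $L=\End(E\otimes_Tk)$.
Taking cones one at a time, we see that $L\otimes\Kos(y_1,\dots,y_m;k[[y]])$ is a
sum of $2^m$ shifts of $L$. By 2), its cohomology has dimension $2^{m+n}$. On the
other hand it is quasi-isomorphic to $L/(y)L$, which has zero differential and
dimension $r^2$.
\end{proof}

\subsection{From the factorization to a change of variables}
Choose coordinates as in (\ref{split}):
$$
F=F_0(z')+q(z''),\qquad G=G_0(y')+q(y'').
$$
Let $n',n'',m',m''$ be the numbers of variables in the four groups. Introduce new
variables $v=(v_1,\dots,v_{m'})$.

\begin{lemma}\label{unfold}
The operator $\delta_E$ lifts to an odd matrix $\delta$ over $W[[z,y,v]]$ such
that
$$
\delta^2=H,\qquad H=G(y)+v\cdot y'-U(z,v).
$$
Here $U\in W[[z,v]]$, and $U(z,0)=\lambda F$ for a unit $\lambda\in W[[z]]$.
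\end{lemma}
\begin{proof}
The ideal $I=(F,v)$ of $W[[z,y,v]]$ is generated by a regular sequence. So
$I^j/I^{j+1}$ is free over $T[[y]]$ on the monomials $\mu$ of degree $j$ in $F$
and $v$. Suppose that we have $\delta$ and $U\in(F,v)W[[z,v]]$ with
$$
\delta^2\equiv G+v\cdot y'-U+\sum_\mu\mu\,\rho_\mu\pmod{I^{j+1}}.
$$
For $j=1$ this holds with any odd lift $\delta$ and $U=0$.

Since $\delta$ commutes with $\delta^2$, each $\rho_\mu$ is a closed even
endomorphism of $E$. By 1) we have $\rho_\mu=c_\mu+[\delta_E,s_\mu]$ with
$c_\mu\in T$. Lift $c_\mu$ to $W[[z]]$ and lift $s_\mu$ to an odd matrix. Replace
$\delta$ by $\delta-\sum\mu s_\mu$ and $U$ by $U-\sum\mu c_\mu$. The error now
lies in $I^{j+1}$, because $2j\ge j+1$. In the limit we get $\delta^2=H$.

Setting $v=0$ gives a lift of $\delta_E$ with square $G-\lambda F$. By 3),
$\lambda$ is a unit.
\end{proof}

The entries of $\delta$ lie in $\m$, so $H\in\m^2$. Regard $H$ as a power series
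over $\Lambda=W[[z']]$ in the variables
$$
t=(y',v,y'',z''),\qquad\text{whose number is}\quad N=2m'+m''+n''.
$$
Modulo $\m$, its Hessian has the block form
$$
\begin{pmatrix}
0&1&0&0\\
1&*&0&*\\
0&0&h_1&0\\
0&*&0&-\lambda h_2
\end{pmatrix},
$$
where $h_1$ and $h_2$ are the Hessians of $q(y'')$ and $q(z'')$. This matrix is
invertible. So Lemma \ref{morse} provides a critical point $t^{\circ}$ with
coordinates in $\m_\Lambda$.

The derivatives of a factorization satisfy Clifford relations (compare
\cite{Mu}). Together with Lemma \ref{rank}, they determine the critical value.

\begin{proposition}\label{critical}
We have $m'=n'$ and $H(t^{\circ})=0$.
\end{proposition}
\begin{proof}
Let $\delta_0$ and $\gamma_i$ be the values of $\delta$ and $\pa\delta/\pa t_i$
at $t^{\circ}$. These are odd $r\times r$ matrices over $\Lambda$. The equation
$\delta^2=H$ and its derivatives give
\begin{equation}\label{anti}
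\delta_0^2=H(t^{\circ}),\qquad\delta_0\gamma_i+\gamma_i\delta_0=0.
\end{equation}

Modulo $\m_\Lambda$, the matrix $\delta$ is $\sum t_i\gamma_i$ plus terms of
higher order in $t$. So $(\sum t_i\gamma_i)^2$ reduces to the quadratic part of
$H\bmod\m_\Lambda$, which is a nondegenerate form in $N$ variables. This gives a
homomorphism of $\ZZ/2$-graded algebras from its Clifford algebra to $M_r(k)$.
The Clifford algebra has no nonzero proper graded ideals, so the homomorphism is
injective. Hence $2^N\le r^2=2^{m+n}$, which means that $m'\le n'$.

Exchanging $T$ and $T'$ gives $m'=n'$. Thus $2^N=r^2$, and the homomorphism is
bijective. By Nakayama's lemma the $\gamma_i$ generate the algebra
$M_r(\Lambda)$. By (\ref{anti}), the matrix $\delta_0$ commutes with all even
words in the $\gamma_i$. In particular it commutes with the projection onto the
even part of $\Lambda^r$. Since $\delta_0$ is odd, it is zero, and so
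$H(t^\circ)=0$.
\end{proof}

Let $J\subset W[[y']]$ be the ideal generated by the partial derivatives of
$G_0$.

\begin{lemma}\label{relation}
There are a homomorphism $\chi:W[[y']]\to\Lambda$ and a unit $e\in\Lambda$ such
that
$$
eF_0\equiv\chi(G_0)\pmod{\chi(J)^2\Lambda}.
$$
\end{lemma}
\begin{proof}
The equations $\pa H/\pa y''=0$ give $y''=0$. So we can write
$t^{\circ}=(y^{\circ},v^{\circ},0,\zeta)$. Define $\chi$ by
$y'\mapsto y^{\circ}$. The equations $\pa H/\pa y'=0$ say that
$v^{\circ}_j=-\chi(\pa_jG_0)$. Thus the $v^{\circ}_j$ generate the ideal
$\fv=\chi(J)\Lambda$. Put
$$
F^{\circ}=F(z',\zeta)=F_0+q(\zeta).
$$

By Proposition \ref{critical}, the series $H(y^{\circ},v,0,\zeta)$ in $v$
vanishes at $v^{\circ}$ together with its first derivatives. So its value at
$v=0$ lies in $\fv^2$. That is,
\begin{equation}\label{value}
\chi(G_0)\equiv\lambda(z',\zeta)F^{\circ}\pmod{\fv^2}.
\end{equation}

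The equations $\pa H/\pa z''=0$ show that the derivatives of $\lambda F$ with
respect to $z''$, evaluated at $\zeta$, lie in $\fv$. Since $\lambda$ is a unit
and $q$ is nondegenerate, the coordinates of $\zeta$ lie in
$\fv+(F^{\circ})$. Hence $q(\zeta)\in\fv^2+\m F^{\circ}$. So $F_0$ is congruent
modulo $\fv^2$ to a unit multiple of $F^{\circ}$. Now use (\ref{value}).
\end{proof}

\begin{lemma}\label{invertible}
The homomorphism $\chi$ is an isomorphism.
\end{lemma}
\begin{proof}
If $G_0\in\fb^2$ for an ideal $\fb\subset W[[y']]$, then $J\subset\fb$. By Lemma
\ref{relation} it follows that $F_0\in\chi(\fb)^2\Lambda$. Exchanging $T$ and
$T'$ gives a homomorphism $\chi':\Lambda\to W[[y']]$ with the symmetric property.

Put $\vartheta=\chi\chi'$ and $\fb_j=\vartheta^j(\m)\Lambda$. These ideals
decrease, and $F_0\in\fb_j^2$ for all $j$ by induction. Let $\fb_\infty$ be their
intersection. By Chevalley's lemma, for every $i$ we have
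$\fb_j\subset\fb_\infty+\m^i$ when $j$ is large. So $F_0\in\fb_\infty^2+\m^i$ for
all $i$, and therefore $F_0\in\fb_\infty^2$.

Thus $F\in(\fb_\infty,z'')^2$, and $T$ is singular at every prime containing
$(\fb_\infty,z'')$. Since $T$ is isolated, $\Lambda/\fb_\infty$ has finite
length. In particular $\vartheta$ is a finite endomorphism of the regular ring
$\Lambda$, so it is flat. If $d$ is its degree, then $\Lambda/\fb_j$ has length
$d^j$. These lengths are bounded, so $d=1$. Hence $\vartheta$ is surjective, and
so is $\chi$. Since $m'=n'$, the map $\chi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unram}]
The condition is sufficient by Theorem \ref{knorrer}, applied $s$ times.

Conversely, suppose that the categories are equivalent. By Lemmas \ref{relation}
and \ref{invertible} we have $\chi^{-1}(eF_0)\in G_0+J^2$. By Lemma
\ref{tougeron} b), some isomorphism $W[[y']]\cong\Lambda$ takes $G_0$ to $eF_0$.
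Since $eq_{n''}\cong q_{n''}$ over $\Lambda$, we get
$$
T=\Lambda[[z'']]/(eF_0+eq_{n''})\cong W[[y',z'']]/(G_0+q_{n''}).
$$
By Proposition \ref{critical} we have $n''-m''=n-m$, and by Lemma \ref{rank} this
number is even, say $2s$. So the last ring is $T'^{[s]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{knorrer} we have $\dsing{R}\simeq\dsing{R^\sharp}$ and
$\dsing{R'}\simeq\dsing{R'^\sharp}$. Apply Theorem \ref{unram} to $R^\sharp$ and
$R'^\sharp$.
\end{proof}

\subsection{Comparison with characteristic $p$}
Let $R=S/(f)$ be a hypersurface singularity. Choose the surjection $W[[x]]\to S$
so that the $x_i$ map to a regular system of parameters. Then we can write
\begin{equation}\label{pres}
R=W[[x_1,\dots,x_n]]/(p-\varphi,f),\qquad\varphi\in(x),\quad f\in(x)^2.
\end{equation}
The singularities of characteristic $p$ are those for which one can take
$\varphi=0$.

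\begin{lemma}\label{pencil}
Let $\varphi\in(x)$ and $f,g\in(x)^2$, and put $F=f+u(p-\varphi)$. The following
conditions are equivalent.
\begin{itemize}
\item[1)] The rings $W[[x,u]]/(F)$ and $W[[x,u]]/(g+up)$ are isomorphic.
\item[2)] Some $k[[u]]$-automorphism of $k[[x,u]]$ takes $\bar f-u\bar\varphi$ to
a unit multiple of $\bar g$.
\end{itemize}
\end{lemma}
\begin{proof}
$2)\Rightarrow1)$. Lift the automorphism to an automorphism $\psi$ of $W[[x,u]]$
that fixes $u$ and preserves the ideal $(x,u)$. Then $\psi(f-u\varphi)=eg+ph$,
where $e$ is a unit and $h\in(x,u)^2$. Thus $\psi(F)=e(g+u'p)$ with $u'=(u+h)/e$,
and $x,u'$ is a system of coordinates.

$1)\Rightarrow2)$. Both equations lie in $\m^2$, so the isomorphism lifts to an
automorphism $\psi$ of $W[[x,u]]$ with $\psi(F)=e(g+up)$ for a unit $e$.
Differentiating with respect to $u$ gives
$$
\sum_i\psi\Bigl(\frac{\pa F}{\pa x_i}\Bigr)\frac{\pa\psi(x_i)}{\pa u}
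+\psi(p-\varphi)\frac{\pa\psi(u)}{\pa u}\equiv ep\pmod{\m^2}.
$$
Apply $\psi^{-1}$ and reduce modulo $(x,u)$. The elements $\pa F/\pa x_i$ and
$\varphi$ become zero, and we find that $\pa\psi(u)/\pa u$ is a unit. So there is
an automorphism $\rho$ that fixes the $x_i$ and takes $\psi(u)$ to $u$. The
reduction of $\rho\psi$ modulo $p$ is as required.
\end{proof}

Call the pencil $\bar f-u\bar\varphi$ {\sf trivial} if condition 2) holds for
some $g$. Setting $u=0$ then shows that
$k[[x]]/(\bar g)\cong k[[x]]/(\bar f)$. The two rings in condition 1) are the
unramified models of $R$ and of $k[[x]]/(\bar g)$. So Theorems \ref{knorrer} and
\ref{main} give the following criterion.

\begin{corollary}\label{criterion}
Let $R$ be an isolated hypersurface singularity, presented as in
{\rm(\ref{pres})}. There is an isolated hypersurface singularity $R_0$ of
characteristic $p$ with $\dim R_0=\dim R$ and $\dsing{R_0}\simeq\dsing{R}$ if and
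only if the pencil $\bar f-u\bar\varphi$ is trivial. In this case
$R_0\cong k[[x]]/(\bar f)$.
\end{corollary}

\begin{corollary}\label{tilt}
Let $f\in(x)^2\subset W[[x]]$, and suppose that $R_0=k[[x]]/(\bar f)$ is an
isolated hypersurface singularity. Let $\varphi\in(x)$ satisfy
$$
\bar\varphi\in(\bar f,\pa_1\bar f,\dots,\pa_n\bar f)^2.
$$
Then $R=W[[x]]/(p-\varphi,f)$ is an isolated hypersurface singularity, and
$\dsing{R}\simeq\dsing{R_0}$. If $\dim R_0\ge1$, this gives infinitely many
pairwise non-isomorphic rings $R$ that are flat over $W$ and have the same
dimension as $R_0$.
\end{corollary}
\begin{proof}
Up to a unit, $\bar f-u\bar\varphi$ differs from $\bar f$ by an element of
$u(\pa_1\bar f,\dots,\pa_n\bar f)^2$. By Lemma \ref{tougeron} a) with
$\Lambda=k[[u]]$, condition 2) of Lemma \ref{pencil} holds with $g=f$. So
$W[[x,u]]/(f+u(p-\varphi))\cong R_0^{\sharp}$. The first assertion now follows
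from Theorem \ref{knorrer}.

Suppose that $\dim R_0\ge1$, and choose coordinates so that $x_1$ does not divide
$\bar f$. The ideal $(\bar f,\pa_1\bar f,\dots,\pa_n\bar f)$ is $\m$-primary. So
we can take $\varphi=x_1^e$ for all large $e$. Then $R/pR=R_0/(x_1^e)$ has
dimension $\dim R-1$, so $p$ is not a zero divisor in the Cohen--Macaulay ring
$R$. The multiplicity of $R/pR$ is $e$ times that of $R_0/(x_1)$, so it
determines $e$.
\end{proof}

\subsection{Two examples}

{\sc Type $A$.} For $e\ge1$ let $\cO_e=W[[t]]/(p-t^e)$, and let
$\cO_\infty=k[[t]]$. Fix $\ell\ge2$ and consider the surface singularities
$$
X_e=\cO_e[[x,y]]/(xy+t^\ell).
$$
They are pairwise non-isomorphic, since $X_e/pX_e$ is a curve of multiplicity
$2e$ for finite $e$. By Theorem \ref{knorrer},
$\dsing{X_e}\simeq\dsing{\cO_e/(t^\ell)}$.

For $e\ge\ell$ the ring $\cO_e/(t^\ell)$ is $k[t]/(t^\ell)$. The closed fibre of
its unramified model is $k[[t,u]]/(t^\ell)$, which has one branch. For $e<\ell$
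the closed fibre of the unramified model is given by
$$
t^e(t^{\ell-e}-u)=0.
$$
It has two branches, with multiplicities $e$ and $1$. By Theorem \ref{main},
$$
\dsing{X_e}\simeq\dsing{X_{e'}}\quad\Longleftrightarrow\quad
\min(e,\ell)=\min(e',\ell).
$$
For $\ell=2$ the two classes are those of $W/(p^2)$ and $k[t]/(t^2)$, in
agreement with \cite{Sc} and \cite{DS}.

{\sc Nodes.} For $j\ge2$ let $N_j=W[[u]]/(up+u^j)$. The factorization
$\{u;p+u^{j-1}\}$ generates $\dsing{N_j}$. By (\ref{kos}), its endomorphism
algebra has cohomology $k$ in each even degree and zero in each odd degree. So
for every $j$ the underlying triangulated category is that of finite-dimensional
$\ZZ/2$-graded vector spaces over $k$. The rings $N_j$ are unramified, and
$N_j/pN_j$ has length $j$. By Theorem \ref{unram}, the dg categories
$\dsing{N_j}$ are pairwise inequivalent.

\end{document}
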